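\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\Int}{\mathop{\rm Int}\nolimits}

\numberwithin{equation}{section}
\newtheorem*{ta}{Theorem A}
\newtheorem*{cb}{Corollary B}
\newtheorem*{tc}{Theorem C}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Torus actions and cubic units in l.c.K. geometry]
{Torus actions, cubic units and a new class of compact locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

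\begin{abstract}
We study tori of holomorphic isometries of the K\"ahler cover of a compact locally conformally K\"ahler (l.c.K.) manifold which are normalized, but not centralized, by the deck group. To each matrix defining an Inoue surface of type $S^0$ and each abelian variety $A$ we attach a compact l.c.K. manifold whose K\"ahler cover is a toric bundle over $A^3$. It contains rational curves, and its cover has no non-constant holomorphic function near any regular level of the moment map. No bimeromorphic model of a finite cover has a global strictly pseudoconvex hypersurface, and none is aspherical. So the pattern of the classification of non-K\"ahler surfaces fails for l.c.K. manifolds of higher dimension, even bimeromorphically. Conversely, we show that complex tori and cubic units are forced by a torus action of this kind.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds below are connected. Let $(M,J,\omega)$ be a compact Hermitian manifold of complex dimension $n\geq2$.

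\begin{de}
$M$ is \emph{locally conformally K\"ahler} (l.c.K.) if $d\omega=\theta\wedge\omega$ for a closed one-form $\theta$. The class $[\theta]\in H^1(M,\RR)$ is the \emph{Lee class}.
\end{de}

Equivalently, a Galois cover $X$ of $M$ has a K\"ahler form $\Omega$ on which the deck group acts by homotheties. The ratios of these homotheties determine $[\theta]$, and conversely. We refer to \cite{OV2} for the general theory.

The basic problem of the subject is to say what the compact non-K\"ahler l.c.K. manifolds are. The answer for surfaces can be phrased with the following notion.

\begin{de}
A \emph{shell} in $M$ is a smooth, compact, strictly pseudoconvex real hypersurface with connected complement. It is also called a global strictly pseudoconvex hypersurface.
\end{de}

By Kodaira's classification, Bogomolov's theorem, the work of Belgun \cite{Be} and the recent proof of the global spherical shell conjecture (\cite{OAI}, see also \cite{Li}), a non-K\"ahler compact surface either has a shell or is a blown-up Inoue surface. The examples in the literature on higher dimensions follow the same pattern (see \cite{OVV}). Vaisman manifolds, and more generally l.c.K. manifolds with potential, have shells. So do Kato manifolds \cite{Br}, \cite{IOP}. The remaining examples are the Oeljeklaus--Toma manifolds \cite{OT}, which are aspherical like the Inoue surfaces, and blow-ups. This suggests the question:
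\begin{quote}
\emph{Is every compact non-K\"ahler l.c.K. manifold, up to finite covers and bimeromorphic maps, either a manifold with a shell or an aspherical one?}
\end{quote}

We approach it through transformation groups, as Kamishima and Ornea proposed in \cite{KO1}. They considered groups acting on $M$ itself, whose lifts commute with the deck group. A holomorphic conformal $\CC$-action which lifts to non-trivial homotheties gives a Vaisman metric \cite{KO2}, and a circle with this property gives a metric with potential \cite{OV1}. Here we consider instead a torus of isometries of $X$ on which the deck group acts by an automorphism of infinite order.

Our main result (Theorem A) constructs in this way a compact l.c.K. manifold of dimension $3m+3$ from any abelian variety of dimension $m$ and any matrix in ${\rm SL}(3,\ZZ)$ with one real eigenvalue $\al>1$ and two non-real ones. These are the matrices from which Inoue built his first family of surfaces \cite{In}. Like toric Kato manifolds, the new manifolds contain toric configurations of rational curves. Like Inoue surfaces, they have a K\"ahler cover swept out by relatively compact entire curves. It follows that the answer to the question is negative (Corollary B).

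In the last section we explain why cubic units appear. Under a bound on the eigenvalues, if the torus acts freely over an invariant ray of moment values, the deck transformation induces an automorphism of the K\"ahler quotient. Either it fixes a K\"ahler class, as it does for a regular Vaisman manifold, or the quotient is covered by a complex torus of dimension divisible by three and a power of the homothety ratio is a cubic unit of Inoue's kind (Theorem C).

The closest earlier constructions are those of Tsuchihashi \cite{Ts}, Sankaran \cite{Sa} and Istrati--Otiman--Pontecorvo--Ruggiero \cite{IOPR}, who divide open subsets of toric varieties of infinite type by groups of integral matrices. Our fibre is of this sort. Its metric is written in the formalism of Guillemin \cite{Gu} and Abreu \cite{Ab}, and the metric of the bundle is an instance of the generalized Calabi construction (see \cite{ACGT}). The new point is the choice of the Chern classes of the bundle. They span a rational subspace which contains no K\"ahler class. The missing positivity comes from one irrational eigenclass outside this subspace, and its eigenvalue dictates the homothety ratio.

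We do not obtain a classification of all compact l.c.K. manifolds, and the construction says nothing in dimensions $3$, $4$ and $5$.

\section{Toric bundles over the cube of an abelian variety}

Fix $G\in{\rm SL}(3,\ZZ)$ with eigenvalues $\al>1$ and $\be,\bar\be\notin\RR$. Then $\al|\be|^2=1$, and the characteristic polynomial of $G$ is irreducible over $\QQ$ since $\pm1$ are not roots. We put $q=\al^2$.

Fix also an abelian variety $A=V_A/\Pi_A$ of dimension $m\geq1$. We write
$$V=V_A\otimes_\RR\RR^3,\qquad \Pi=\Pi_A\otimes\ZZ^3,\qquad Y=V/\Pi=A^3.$$
The matrix $G$ acts on $Y$ as a holomorphic automorphism.

\begin{ta}
There exist a K\"ahler manifold $(X,\Omega)$ of complex dimension $3m+3$ and a biholomorphism $\ga$ of $X$ with $\ga^*\Omega=\al^2\Omega$, which generates a free, proper and cocompact action of $\ZZ$. The compact l.c.K. manifold $M=X/\langle\ga\rangle$ has the following properties.
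\begin{enumerate}
\item A real $3$-torus $T$, normalized by $\ga$, acts effectively on $X$ by holomorphic isometries, with a moment map $\mu$. There is a holomorphic submersion $X\to A^3$ with $T$-toric fibres, under which $\ga$ covers $G$.
\item $\pi_1(M)=\Pi\rtimes_G\ZZ$, and $M$ contains smooth rational curves and copies of $A^3$.
\item The regular levels of $\mu$ are compact nilmanifolds of real codimension $3$. A plurisubharmonic function defined near such a level is constant on it. A holomorphic function on a connected neighbourhood of it is constant.
\end{enumerate}
\end{ta}

\subsection*{Proof of Theorem A}\hfill

Choose non-zero linear forms $x:\RR^3\to\RR$ and $v:\RR^3\to\CC$ with $x\circ G=\al x$ and $v\circ G=\be v$. On quadratic forms, the map $G^*S=S\circ G$ has the eigenvectors
$$x^2,\ v^2,\ \bar v^2\qquad\text{and}\qquad |v|^2,\ xv,\ x\bar v.$$
The eigenvalues are $\al^2,\be^2,\bar\be^2$ and $\al^{-1},\bar\be^{-1},\be^{-1}$. These are two distinct complete sets of Galois conjugates. Hence the three-dimensional space
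$$W=\{s|v|^2+2\re(\zeta xv)\ ;\ s\in\RR,\ \zeta\in\CC\}$$
is defined over $\QQ$. The forms in $W$ with integral Gram matrix make up a $G^*$-invariant lattice $\Lambda$. We use $(s,\zeta)$ as coordinates on $W$. For $\mu=(s,\zeta)$ we have
$$x^2+\mu=(x+\re\zeta v)^2+s|v|^2-(\re\zeta v)^2,$$
and therefore
\begin{equation}\label{pos}
x^2+\mu\ \text{is positive definite}\iff s>|\zeta|^2.
\end{equation}

Let $T=W^*/2\pi\Lambda^*$. Let $C$ be the transpose of $G^*|_W$. It is an automorphism of $T$, and $\det C=1$. Put $B=q\,(G^*|_W)^{-1}$. Then
\begin{equation}\label{B}
\begin{gathered}
\langle B\mu,Ct\rangle=q\langle\mu,t\rangle,\\
B(s,\zeta)=(\al^3s,\kappa\zeta),\quad\text{where }\kappa=\al/\be,\quad|\kappa|^2=\al^3.
\end{gathered}
\end{equation}
So $B$ is expanding and preserves each solid paraboloid $D_c=\{s\geq c|\zeta|^2\}$.

We first construct the image of the moment map.

\begin{lm}\label{poly}
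There is a closed, convex, $B$-invariant set $P\subset W$ such that, with $P^\times=P-\{0\}$:
\begin{enumerate}
\item $P^\times\subset\Int D_1$, and $\Int P$ contains the ray $\{s>0,\ \zeta=0\}$;
\item $P^\times$ is locally a polyhedron; its proper faces are compact polytopes, form finitely many $B$-orbits, and are disjoint from their images under $B^j$ for $j\neq0$;
\item the facets have rational normals, and the primitive inward normals at each vertex form a basis of $\Lambda^*$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $c>1$ so close to $1$ that $\delta=\sqrt{1-1/c}$ satisfies $(1+\delta)/(1-\delta)<|\kappa|$. Call a closed, convex, $B$-invariant set $P$ \emph{admissible} if
$$D_c-\{0\}\subset\Int P,\qquad P^\times\subset\Int D_1,$$
and near each point of $P^\times$ it is defined by finitely many affine inequalities with rational normals. We shall use the functions
$$\ell_{w,k}=s-2\re(\bar w\zeta)+k,\qquad \min_{D_c}\ell_{w,k}=k-|w|^2/c.$$

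\emph{An admissible set exists.} Let $p=(|w|^2,w)$ with $w\neq0$, and choose $k$ with $|w|^2/c<k<|w|^2$. Then $\ell_{w,k}$ is positive on $D_c$ and negative at $p$. The same holds for $\ell=\ell_{w',k}$ when $w'$ is close to $w$, and we choose $w'$ so that the normal direction of $\ell$ is rational. The cap $D_1\cap\{\ell\leq0\}$ is compact and misses $0$, so its $B$-translates are locally finite in $W-\{0\}$. The quotient $(\partial D_1-\{0\})/\langle B\rangle$ is compact. Hence there are finitely many such functions $\ell_i$ for which the sets $\{\ell_i\circ B^j<0\}$ cover $\partial D_1-\{0\}$. The set $D_1\cap\bigcap_{i,j}\{\ell_i\circ B^j\geq0\}$ is admissible.

\emph{Every admissible set satisfies $(1)$ and $(2)$.} Only (2) needs proof. An affine function which is non-constant and non-negative on $D_c$ has a positive coefficient of $s$. So a supporting plane at a non-zero boundary point has an equation $\ell_{w,k}=0$ with $k\geq|w|^2/c$. On its intersection with $D_1$,
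$$|\zeta-w|^2\leq|w|^2-k\leq\delta^2|w|^2.$$
Thus $w\neq0$, the face is compact, and $(1-\delta)|w|\leq|\zeta|\leq(1+\delta)|w|$ on it. By the choice of $\delta$ it is disjoint from its translates. There are finitely many orbits because the faces are locally finite and $P^\times/\langle B\rangle$ is compact.

\emph{Condition $(3)$.} Let $Q$ be a face and $\nu\in\Lambda^*$ a vector in the relative interior of its cone of inward normals. Remove from $P$ the cap $\{\nu<\min_P\nu+\varepsilon\}$ and all its $B$-translates. For small $\varepsilon>0$ the closed caps are pairwise disjoint, miss $D_c$, and contain only the vertices of the corresponding translates of $Q$. The new set is admissible. Its normal fan is the stellar subdivision of the old one at the vectors $C^j\nu$, and no cone contains two of these vectors.

We can therefore run the usual resolution of a fan (\cite{Fu}, Section 2.6) one orbit at a time. Subdividing each three-dimensional cone at an interior vector makes the fan simplicial. Suppose that a cone of maximal multiplicity, with primitive generators $\nu_i$, is not unimodular. It contains a primitive lattice vector $\sum c_i\nu_i$ with $0\leq c_i<1$. Subdividing there replaces every cone containing this vector by cones of smaller multiplicity. As there are finitely many orbits of cones, the process ends.
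\end{proof}

Let $(F,\omega_F)$ be the symplectic toric manifold with proper moment map $\mu:F\to P^\times$ (see \cite{KL}). It is obtained from $P^\times\times T$ by collapsing, over each face, the subtorus generated by its normals. It has the following charts. At a vertex $p$ with normals $\nu_1,\nu_2,\nu_3$, write $\ell_i=\langle\mu-p,\nu_i\rangle$ and $t=\sum t_i\nu_i$. Then
$$w_i=\sqrt{2\ell_i}\;e^{\sqrt{-1}\,t_i},\qquad i=1,2,3,$$
are smooth coordinates over the complement of the facets which do not contain $p$, and $\omega_F=\sum d\ell_i\wedge dt_i$.

By \eqref{B}, the map $\ga_F(\mu,t)=(B\mu,Ct)$ is given by $w\mapsto\sqrt q\,w$ from the chart at $p$ to the chart at $Bp$. So it is a diffeomorphism, and $\ga_F^*\omega_F=q\,\omega_F$. Moreover $F$ is simply connected. Indeed, the complement of $\Int P\times T$ has real codimension $2$, so $\pi_1(F)$ is generated by $\pi_1(T)$, and this dies in a ball around a fixed point.

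\begin{lm}\label{fibre}
$(F,\omega_F)$ has a compatible complex structure invariant under $T$ and $\ga_F$. Over $\Int P$ its $(1,0)$-forms are spanned by the components of $dy+\sqrt{-1}\,dt$, where $y:\Int P\to W^*$ is the differential of a strictly convex function.
\end{lm}

\begin{proof}
Put $\rho=s-|\zeta|^2$ and $u_0=-\rho^{2/3}$. This function is smooth near $P^\times$. It satisfies $u_0\circ B=q\,u_0$, and its Hessian
$$\tfrac29\rho^{-4/3}\,d\rho^2+\tfrac43\rho^{-1/3}\,|d\zeta|^2$$
is positive definite.

Choose one facet $Q$ in each $B$-orbit. Let $\ell_Q$ be the affine function which vanishes on $Q$ and whose linear part is the primitive inward normal. Let $\chi_Q$ be a smooth function with compact support in $W-\{0\}$, equal to $1$ near $Q$. For a constant $K>0$ set
$$u=Ku_0+\frac12\sum_Q\sum_{j\in\ZZ}q^{-j}\,(\chi_Q\,\ell_Q\log\ell_Q)\circ B^j.$$
The sum is locally finite, and $u\circ B=q\,u$. By \eqref{B}, $q^{-j}\ell_Q\circ B^j=\ell_{B^{-j}Q}$. So near a point of $P^\times$ which lies exactly on the facets $\ell_1=0,\dots,\ell_k=0$, with $0\leq k\leq3$, we have
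\begin{equation}\label{loc}
u=\frac12\sum_{i\leq k}\ell_i\log\ell_i+h,
\end{equation}
where $h$ is $Ku_0$ plus a smooth function independent of $K$. The functions $\ell\log\ell$ are convex and $P^\times/\langle B\rangle$ is compact. Hence, for $K$ large, $h$ has positive definite Hessian at every point. In particular so has $u$ on $\Int P$.

Let $y=du$, and take $y+\sqrt{-1}\,t$ as local holomorphic coordinates on $\Int P\times T$. If $(u^{ij})$ is the inverse of the Hessian, then $\omega_F=\sum u^{ij}dy_i\wedge dt_j$, which is a positive $(1,1)$-form. From $u\circ B=q\,u$ and \eqref{B} we get $y(B\mu)=Cy(\mu)$. So $\ga_F$ is holomorphic there.

It remains to extend the complex structure over a boundary point as in \eqref{loc}. Use the chart at a vertex of the smallest face containing it. The holomorphic functions $Z_i=\exp(\partial u/\partial\ell_i+\sqrt{-1}\,t_i)$ are
$$Z_i=\text{const}\cdot w_i\,e^{\partial h/\partial\ell_i}\quad(i\leq k),\qquad Z_i=e^{\partial h/\partial\ell_i+\sqrt{-1}\,t_i}\quad(i>k).$$
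They are smooth on $F$. Their Jacobian is invertible where $w_1=\dots=w_k=0$, because $(\partial^2h/\partial\ell_i\partial\ell_j)_{i,j>k}$ is invertible. So the complex structure extends smoothly. By continuity it is invariant, and $\omega_F$ is a non-negative $(1,1)$-form. Being non-degenerate, $\omega_F$ is K\"ahler.
\end{proof}

We now define a principal $T$-bundle over $Y$. As $A$ is an abelian variety, it has a constant K\"ahler form $\omega_A$ with $\omega_A(\Pi_A,\Pi_A)\subset4\pi\ZZ$. A quadratic form $S$ on $\RR^3$ with Gram matrix $(S_{ij})$ defines a constant real $(1,1)$-form on $Y$:
$$\omega_S(z,z')=\sum S_{ij}\,\omega_A(z_i,z'_j).$$
It is positive (semi)definite when $S$ is, and $G^*\omega_S=\omega_{G^*S}$. Define $b:V\times V\to W^*$ by $\langle S,b\rangle=\omega_S$ for $S\in W$. Let $\mathcal N$ be the nilpotent group $V\times W^*$ with the product
$$(z,t)(z',t')=\bigl(z+z',\ t+t'-\tfrac12b(z,z')\bigr).$$
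Its commutator subgroup is $W^*$, because $S\mapsto\omega_S$ is injective. The set $\Delta=\Pi\times2\pi\Lambda^*$ is a lattice in $\mathcal N$, and $N=\Delta\backslash\mathcal N$ is a principal $T$-bundle over $Y$. The left-invariant form $\vt=dt+\frac12b(z,dz)$ is a connection, with
\begin{equation}\label{curv}
d\langle S,\vt\rangle=\omega_S\qquad(S\in W).
\end{equation}
Since $b(Gz,Gz')=Cb(z,z')$, the map $(z,t)\mapsto(Gz,Ct)$ induces a diffeomorphism $\ga_N$ of $N$ with $\ga_N^*\vt=C\vt$.

Put
$$X=N\times_TF,\qquad\ga=(\ga_N,\ga_F).$$
The map $\ga$ is well defined, since both factors conjugate the action of $T$ by $C$. The map $\mu$ descends to a proper map $\mu:X\to P^\times$ with $\mu\circ\ga=B\mu$. Hence $\ga$ generates a free, proper and cocompact action of $\ZZ$.

The connection splits $TX$ into horizontal and vertical parts. On the first we take the complex structure of $Y$ and the form $\omega_{x^2+\mu}$. On the second we take the structure of Lemma \ref{fibre}. We declare the two parts orthogonal. This defines a smooth almost complex structure $J$ and a $(1,1)$-form $\Omega$ on $X$, both $T$-invariant.

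\begin{lm}
$(X,J,\Omega)$ is K\"ahler, $\ga$ is holomorphic, and $\ga^*\Omega=q\,\Omega$.
\end{lm}

\begin{proof}
The form $\Omega$ is positive by \eqref{pos} and Lemma \ref{poly}(1). The other assertions may be checked on the dense open set $X^\circ=\mu^{-1}(\Int P)=N\times\Int P$.

There the $(1,0)$-forms are spanned by the holomorphic one-forms of $Y$ and the components of $dy+\sqrt{-1}\,\vt$. By \eqref{curv} their differentials have no $(0,2)$-part, so $J$ is integrable. The map $\ga$ preserves the span of these forms, so it is holomorphic. By \eqref{curv} again,
\begin{equation}\label{Om}
\Omega=\omega_{x^2+\mu}+\langle d\mu\wedge\vt\rangle=\omega_{x^2}+d\langle\mu,\vt\rangle.
\end{equation}
This form is closed. Finally $\ga^*\omega_{x^2}=\al^2\omega_{x^2}$, and $\ga^*\langle\mu,\vt\rangle=\langle B\mu,C\vt\rangle=q\langle\mu,\vt\rangle$.
\end{proof}

By \eqref{Om}, $\mu$ is a moment map for $T$, and (1) is proved. Since $F$ is simply connected, $\pi_1(X)=\Pi$, and so $\pi_1(M)=\Pi\rtimes_G\ZZ$. The preimage in $X$ of a vertex of $P^\times$ is a horizontal section, biholomorphic to $A^3$. The preimage in a fibre $F$ of an edge is a smooth rational curve. Both embed in $M$ by Lemma \ref{poly}(2). This proves (2).

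The regular levels of $\mu$ are the nilmanifolds $N\times\{p\}$ with $p\in\Int P$. We prove (3) for finite covers as well.

\begin{lm}\label{psh}
Let $X_1\to X$ be a finite unramified cover, and let $O\subset X_1$ be the preimage of a regular level. Every plurisubharmonic function defined near $O$ is constant on $O$. Every holomorphic function on a connected neighbourhood of $O$ is constant.
\end{lm}

\begin{proof}
The cover corresponds to a subgroup $\Pi_1\subset\Pi$ of finite index, and $O=(\Pi_1\times2\pi\Lambda^*)\backslash\mathcal N$. Let $e_0\in\RR^3$ be an eigenvector of $G$ for $\al$, and put $\hh=V_A\otimes e_0\subset V$. Since $v(e_0)=0$, every $S\in W$ vanishes at $e_0$. Hence
\begin{equation}\label{iso}
\omega_S|_\hh=0\qquad(S\in W).
\end{equation}
So $\hh\cong\CC^m$ is a subgroup of $\mathcal N$. It acts on $O$ on the right, with horizontal orbits. By the definition of $J$, the orbit maps $\CC^m\to O\subset X_1$ are holomorphic.

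The coordinates of $e_0$ are linearly independent over $\QQ$, since $G$ is irreducible. So no non-trivial character of $V/\Pi_1$ is trivial on $\hh$. There are countably many characters, so some real line in $\hh$ is dense in $V/\Pi_1$. Green's theorem \cite{AGH} says that a one-parameter subgroup acts minimally on a compact nilmanifold if it acts minimally on the torus obtained by dividing by the commutator subgroup. Hence every orbit of $\hh$ is dense in $O$.

Let $\psi$ be plurisubharmonic near $O$. It is bounded above on $O$, so by Liouville's theorem it is constant on each orbit. For $p\in O$, the set $\{\psi\geq\psi(p)\}\cap O$ is closed and contains a dense orbit, so it is all of $O$. Thus $\psi$ is constant on $O$.

In particular a holomorphic function is constant on $O$. Since $TO+J\,TO=TX_1$ along $O$, all its derivatives vanish there, and it is constant.
\end{proof}

Theorem A is proved. \qed

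\medskip
We can now answer the question of the introduction.

\begin{cb}
Let $M$ be as in Theorem A, and let $M'$ be a compact complex manifold bimeromorphic to a finite unramified cover of $M$. Then:
\begin{enumerate}
\item $M'$ has no shell.
\item $M'$ is not aspherical.
\item If $M'$ has an l.c.K. metric, then its Lee class is the one induced from $M$, and its K\"ahler form on the infinite cyclic cover is not exact.
\end{enumerate}
In particular $M'$ is not K\"ahler, not l.c.K. with potential, not a Kato manifold and not a solvmanifold.
\end{cb}

\begin{proof}
Let $M_1\to M$ be the finite cover. The fundamental group is a bimeromorphic invariant, so $\pi_1(M')=\pi_1(M_1)=\Pi_1\rtimes\ZZ$. Here $\Pi_1$ has finite index in $\Pi$, and the generator acts by a power $G^k$ with $k\geq1$. This is the fundamental group of a closed aspherical manifold of real dimension $6m+1$, while $M'$ has real dimension $6m+6$. This proves (2).

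Since $1$ is not an eigenvalue of $G^k$, we have $b_1(M')=1$. Let $X'$ and $X_1$ be the infinite cyclic covers of $M'$ and $M_1$. Then $X_1$ is a finite cover of $X$, and a generator $\ga_1$ of its deck group over $M_1$ covers $\ga^k$. A resolution of the graph of the bimeromorphic map gives a manifold $Z$ with proper $\ZZ$-equivariant modifications
$$X_1\longleftarrow Z\longrightarrow X'.$$

(1) Suppose that $\Sigma\subset M'$ is a shell. It is co-oriented by its Levi form, and intersection with $\Sigma$ is a surjection $\pi_1(M')\to\ZZ$. So $X'$ is a chain of copies of $M'$ cut along $\Sigma$. Let $E$ be the interior of the union of finitely many consecutive copies. It has one strictly pseudoconvex and one strictly pseudoconcave boundary component.

The dimension is at least $3$. So, by Rossi's theorem \cite{Ro}, the concave end can be filled, and we obtain a relatively compact strictly pseudoconvex domain in a normal complex space. Such a domain is holomorphically convex \cite{Na}. It therefore has a holomorphic function which is unbounded near the convex boundary. So $E$ carries a non-constant holomorphic function $\varphi$.

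Let $O\subset X_1$ be as in Lemma \ref{psh}, and let $U$ be a connected, relatively compact neighbourhood of $O$. If $E$ is long enough, its preimage in $Z$ contains that of $U$. The fibres of $Z\to X_1$ are compact and connected, so $\varphi$ descends to a holomorphic function on $U$. By the identity principle it is not constant. This contradicts Lemma \ref{psh}.

(3) An l.c.K. metric on $M'$ gives a K\"ahler form $\Omega'$ on $X'$ which the generator multiplies by some $q'>0$. We must show that $q'=q^k$ and that $\Omega'$ is not exact. Let $\mu_j$ and $\vt_j$ be the components of $\mu$ and $\vt$ in dual bases, and put
$$\tau=\omega_{x^2}^{\,m-1}\wedge\omega_{|v|^2}^{\,2m}.$$
The form $\omega_{|v|^2}^{2m}$ is a volume form on $V/\hh$. So \eqref{iso} gives $\omega_S\wedge\tau=0$ for $S\in W$. By \eqref{curv}, the form $\Xi=\vt_1\wedge\vt_2\wedge\vt_3\wedge\tau$ is closed. Also
$$\ga^*\Xi=\det C\cdot\al^{2(m-1)}\al^{-2m}\,\Xi=q^{-1}\Xi.$$
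For a smooth function $\phi$ with compact support in $\Int P$, define
$$\Theta_\phi=\phi(\mu)\bigwedge_{j=1}^3(d\mu_j\wedge\vt_j)\wedge\tau=\pm\,\phi(\mu)\,d\mu_1\wedge d\mu_2\wedge d\mu_3\wedge\Xi.$$
This is a closed form with compact support in $X^\circ$, of bidegree $(n-1,n-1)$, where $n=3m+3$. It is positive when $\phi\geq0$. We pull all forms back to $Z$ and put
$$I(\phi)=\int_Z\Omega'\wedge\Theta_\phi.$$
The form $\Omega'$ is non-negative on $Z$ and positive definite on a dense open set. So $I(\phi)>0$ when $\phi\geq0$ and $\phi\neq0$. In particular $\Omega'$ is not exact.

If $\int\phi=0$, then $\phi\,d\mu_1\wedge d\mu_2\wedge d\mu_3$ has a primitive with compact support in $\Int P$, and Stokes' theorem gives $I(\phi)=0$. Hence $I(\phi)=I_0\int\phi$ with $I_0>0$. Since $B$ preserves orientation, $\ga^*\Theta_\phi=q^{-1}\Theta_{\phi'}$ with $\int\phi'=\int\phi$. The invariance of the integral under the deck group now gives $I_0=q'q^{-k}I_0$. So $q'=q^k$.
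\end{proof}

\begin{rem}
The rigidity of the Lee class in (3) is the analogue of the known one for Inoue surfaces \cite{AD}, \cite{Ot}. There the flat leaves form a holomorphic foliation and are dense in real tori. Here they are dense in the non-abelian nilmanifolds $N$. If $\dim A=1$, then $M$ is a sixfold and $N$ has real dimension $9$.
\end{rem}

\section{Arithmeticity}

In this section $M$ is a compact l.c.K. manifold with an infinite cyclic K\"ahler cover $(X,\Omega)$. Let $\ga$ be the generator of the deck group with $\ga^*\Omega=q\,\Omega$ and $q>1$. Let $T$ be a compact torus of holomorphic isometries of $X$, normalized by $\ga$. Conjugation by $\ga$ induces an automorphism $C$ of its Lie algebra $\ft$, preserving the integral lattice. We define $B$ on $\ft^*$ by $\langle B\mu,Ct\rangle=q\langle\mu,t\rangle$, and we assume:
\begin{enumerate}
\item[(a)] $T$ has a nowhere vanishing moment map $\mu:X\to\ft^*$ with $\mu\circ\ga=B\mu$;
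\item[(b)] $B$ is expanding, that is, all eigenvalues of $C$ have modulus less than $q$;
\item[(c)] there is a $B$-invariant ray $\RR^+\mu_0$ over which $T$ acts freely, and the K\"ahler quotient $Y=\mu^{-1}(\mu_0)/T$ is connected and of positive dimension.
\end{enumerate}
The manifolds of Theorem A satisfy these conditions, with $\mu_0=|v|^2$. So does the quotient of the K\"ahler cone over a compact regular Sasakian manifold by a holomorphic homothety, with $T$ the Reeb circle.

\begin{tc}
Under these assumptions $Y$ is compact, $\ga$ induces an automorphism $f$ of $Y$, and one of the following holds:
\par\noindent{\bf (i)} $f$ fixes a K\"ahler class.
\par\noindent{\bf (ii)} $\dim_\CC Y=3m$ for an integer $m$, $Y$ has a finite unramified cover which is a complex torus, and $q^m$ is a cubic unit whose other two conjugates are not real.
\end{tc}

\subsection*{Proof of Theorem C}\hfill

Write $B\mu_0=(q/\la)\mu_0$. Then $\la>0$ is an eigenvalue of $C$. So $\la$ is an algebraic unit, and by (b) all its conjugates have modulus less than $q$.

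\begin{lm}
$Y$ is compact. It has an automorphism $f$ and real $(1,1)$-classes $a,e$ such that $a+te$ is K\"ahler for every $t>0$, and
$$f^*a=q\,a,\qquad f^*e=\la\,e.$$
\end{lm}

\begin{proof}
By (a) and (c), $R=\mu^{-1}(\RR^+\mu_0)$ is a closed $\ga$-invariant submanifold of $X$, and $\mu=t\mu_0$ defines a submersion $t:R\to\RR^+$. This map is proper, because $R/\langle\ga\rangle$ is compact and $t\circ\ga=(q/\la)t$. So the quotients $Y_t=\mu^{-1}(t\mu_0)/T$ are compact K\"ahler manifolds.

Near $R$, the vector fields in $\ft+J\ft$ span a holomorphic foliation. The complex structure of $Y_t$ is its transverse structure. There is a unique lift of $\partial/\partial t$ to $R$ with values in $J\ft$. It is $T$-invariant and tangent to the leaves, so its flow identifies all $Y_t$ biholomorphically with $Y$. By the Duistermaat--Heckman theorem \cite{DH}, the reduced K\"ahler class is then an affine function $a+te$ of $t$.

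The map $\ga$ sends $Y_t$ to $Y_{qt/\la}$ and multiplies the reduced form by $q$. This gives a continuous family of automorphisms of $Y$. If $f$ is any of them, then $f^*(a+(qt/\la)e)=q(a+te)$ for all $t$.
\end{proof}

Let $d=\dim_\CC Y$. We have $e\neq0$, for otherwise $f$ would multiply the volume of the K\"ahler class $a$ by $q^d$. If $a=0$, then $e$ is K\"ahler, so $\la=1$ and (i) holds. From now on we suppose that $a\neq0$.

The next step, which kills Chern classes by means of eigenclasses, is a familiar one in holomorphic dynamics (compare \cite{CZ}).

\begin{lm}\label{flat}
There is an integer $m$ with $0<2m<d$ such that $q^m\la^{d-m}=1$ and $a^{m+1}=e^{d-m+1}=0$. Moreover, $Y$ is finitely covered by a complex torus.
\end{lm}

\begin{proof}
The classes $a$ and $e$ are nef, and $\eta=a+e$ is K\"ahler. As $f$ preserves intersection numbers, $a^ie^{d-i}\neq0$ implies $q^i\la^{d-i}=1$. Since $\la<q$ and $\eta^d>0$, exactly one of the numbers $a^ie^{d-i}$ is non-zero, say the one with $i=m$. A non-zero nef class has positive degree with respect to $\eta$. So $0<m<d$, and $\la<1$.

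A product of nef classes contains a positive current, so it vanishes if its degree does. Hence $a^{m+1}=0$ and $e^{d-m+1}=0$. By the binomial formula, $\eta^{d-1}$ is then a sum of eigenclasses with eigenvalues $q^{-1}$ and $\la^{-1}$. Likewise $\eta^{d-2}$ is a sum of eigenclasses with eigenvalues among
\begin{equation}\label{list}
q^{-2},\quad(q\la)^{-1},\quad\la^{-2}.
\end{equation}

Let $c\in H^2(Y,\CC)$ be an eigenclass of pure Hodge type. Either $c\,\eta^{d-1}\neq0$, or $c$ is primitive and $c\,\bar c\,\eta^{d-2}\neq0$ by the Hodge--Riemann relations. So every eigenvalue of $f^*$ on $H^2$ has modulus $q$, $\sqrt{q\la}$ or $\la$.

The unit $\la<1$ has a conjugate of modulus greater than $1$. This conjugate is an eigenvalue on $H^2$, and its modulus is less than $q$. So its modulus is $\sqrt{q\la}$, and $q\la>1$. Together with $q^m\la^{d-m}=1$, this gives $2m<d$.

It also follows that $1$ is neither an eigenvalue on $H^2$ nor one of the numbers \eqref{list}. The real Chern classes are $f$-invariant, so $c_1(Y)=0$ and $c_2(Y)\,\eta^{d-2}=0$. By Yau's theorem, a compact K\"ahler manifold with these two properties is flat, and so it is finitely covered by a torus (\cite{Ko}, Chapter IV, \S4).
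\end{proof}

Take the torus $V/\Pi$ defined by the translation subgroup of the Bieberbach group $\pi_1(Y)$. This subgroup is characteristic, so $f$ lifts to an affine automorphism, with linear part $f_0$. The classes $a$ and $e$ become semipositive Hermitian forms on $V$, of ranks at most $m$ and $d-m$, with positive definite sum. So $V=\ker e\oplus\ker a$. The two summands have dimensions $m$ and $d-m$, and $f_0$ acts on them as similarities of ratios $\sqrt q$ and $\sqrt\la$.

Let $\mathcal E$ be the multiset of the $2d$ eigenvalues of $f_0$ on $\Pi\otimes\CC$. It consists of $m$ pairs $\{\xi,\bar\xi\}$ of \emph{large} elements, with product $q$, and $d-m$ pairs of \emph{small} elements, with product $\la$. Let $\mathcal E_+$ be the large part. The Galois group of $\overline\QQ$ over $\QQ$ permutes $\mathcal E$, respecting multiplicities. The count which follows is in the spirit of the work of Dubickas and Smyth on conjugates lying on two circles \cite{DS}.

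Let $\sigma$ be a Galois automorphism. The number $\sigma\la$ is a product of two elements of $\mathcal E$ and has modulus less than $q$. This leaves two cases.

If $|\sigma\la|=\la$, then $\sigma$ sends small elements to small elements, so $\sigma\mathcal E_+=\mathcal E_+$.

If $|\sigma\la|=\sqrt{q\la}$, then the image of each small pair contains exactly one large element. The images of the large pairs all have the product $\sigma q$. So they all contain the same number $k\in\{0,1,2\}$ of large elements. Counting large elements gives
$$2m=(d-m)+km,\qquad\text{that is,}\qquad d=(3-k)m.$$
Since $d>2m$, we get $k=0$ and $d=3m$. In particular $\sigma\mathcal E_+$ is disjoint from $\mathcal E_+$.

The second case does occur, as we saw in the proof of Lemma \ref{flat}. So $d=3m$, and any two Galois translates of $\mathcal E_+$ are equal or disjoint. The translates cover $\mathcal E$, since a unit cannot have all its conjugates inside the unit circle. Hence there are exactly three of them.

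The product of the elements of $\mathcal E_+$ is the unit $q^m$. The products over the other two translates have modulus $\la^m<1$. So $q^m$ has the same stabilizer as $\mathcal E_+$, and it is a cubic unit whose other two conjugates have equal modulus. If these were real they would be opposite, and $q^m$ would equal its trace, which is rational. So they are not real, and (ii) holds. \qed

\begin{rem}
By Theorem A, case (ii) occurs for every $m\geq1$ and in every cubic field with a complex place.
\end{rem}

\end{document}
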